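\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Joint moments of two Hecke--Maass forms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hua, Huang and Li that, under the
Riemann and Ramanujan hypotheses, the squares of two orthogonal Hecke--Maass
cusp forms are asymptotically uncorrelated. The error term and the uniformity
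are unchanged. One pointwise inequality and a geometric series replace the
analysis of large deviations in short spectral intervals. We also give a short
proof of their theorem on the joint cubic moment.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of arithmetic quantum chaos is how the values of a Laplace
eigenfunction are distributed when its eigenvalue is large. Let
$\X=\SL_2(\mathbb Z)\backslash\mathbb H$, with measure
$\mathrm d\mu=\mathrm dx\dd y/y^2$, volume $\pi/3$, inner product
$\langle F,G\rangle=\int_\X F\overline G\dd\mu$ and nonnegative Laplacian
$\Delta$. We write $\{u_j\}$ for an orthonormal basis of real Hecke--Maass cusp
forms, with Hecke eigenvalues $\lambda_j(n)$ and Laplace eigenvalues
$1/4+t_j^2$; it is classical that $t_j>2$. We write $E_t=E(\cdot,1/2+it)$ for
the Eisenstein series. Throughout, $f$ and $g$ are real Hecke--Maass cusp forms
with spectral parameters $t_f,t_g$, scaled so that
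\[
 \langle f,f\rangle=\langle g,g\rangle=\vol(\X).
\]

Berry's random wave model \cite{Berry} predicts that $f$ has Gaussian moments as
$t_f\to\infty$. Against a fixed test function, the second moment was evaluated
by Lindenstrauss \cite{Lin} and Soundararajan \cite{SoundQUE}, and the third by
Huang \cite{Huang3}, following Watson \cite{Watson}. The fourth moment over $\X$
was found by Buttcane and Khan \cite{BK} under the generalized Lindel\"of
Hypothesis (GLH), and a recent preprint of Zhu \cite{Zhu} treats it
unconditionally.

Hua, Huang and Li \cite[Conjecture 1.3]{HHL} conjectured that orthogonal forms
behave like \emph{independent} Gaussians. As evidence they proved the two
theorems below \cite[Theorems 1.4 and 1.6]{HHL}, and our purpose is to simplify
the proofs. The first concerns the moment of type $(2,1)$.

\begin{theorem}[Hua--Huang--Li]\label{thm:21}
Fix $\psi\in C_c^\infty(\X)$ and $0<\varepsilon<1/4$. If
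$2t_f\le t_g-t_g^\varepsilon$, then
$\int_\X\psi f^2g\dd\mu\ll_{\psi,\varepsilon,A}t_g^{-A}$ for every $A>0$.
If $2t_f>t_g-t_g^\varepsilon$ and GLH holds, then
\[
 \int_\X\psi f^2g\dd\mu=\int_\X\psi g\dd\mu
 +O_{\psi,\varepsilon}\big(t_f^{-1/4+\varepsilon}(1+|2t_f-t_g|)^{-1/4}\big).
\]
In particular, GLH implies that $\int_\X\psi f^2g\dd\mu\to0$ as $t_g\to\infty$.
\end{theorem}

The main theorem concerns the moment of type $(2,2)$. It assumes the generalized
Riemann Hypothesis (GRH) and the generalized Ramanujan Conjecture (GRC).

\begin{theorem}[Hua--Huang--Li]\label{thm:22}
Assume GRH and GRC. If $\langle f,g\rangle=0$, then for every $\varepsilon>0$,
as $\max(t_f,t_g)\to\infty$,
\[
 \frac1{\vol(\X)}\int_\X f^2g^2\dd\mu
 =1+O_\varepsilon\big((\log(t_f+t_g))^{-1/4+\varepsilon}\big).
\]
\end{theorem}

Our first step is that of \cite{HHL}: Parseval's identity for
$\langle f^2,g^2\rangle$ and Watson's formula reduce Theorem \ref{thm:22} to a
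fractional moment of $L$-functions. (Such moments were used earlier to save a
power of the logarithm by Lester and Radziwi{\l\l} \cite{LR}.) The difficulty is
to bound this moment. In \cite{HHL} one distinguishes three ranges of $t_f$ and
four ranges of $t_j$, passes to short intervals, and proves a large deviation
estimate in each interval by Soundararajan's method \cite{Sound}. We know of no
other proof. The analogues for holomorphic forms \cite{Huang} and Eisenstein
series \cite{Guo} also rest on the method of \cite{Sound}.

From \cite{Sound} we keep the upper bound for $\log|L(1/2)|$ by a sum over primes
$p\le x$. We also keep the ideas of adapting $x$ to the size $V$ of this
logarithm and of cutting the sum in two. We make three changes.

\begin{enumerate}
\item We cut at a \emph{fixed power} of $x$, instead of at $x^{1/\log\log T}$
(here $T=t_f+t_g$), and we always take moments of order proportional to $V$. The
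large primes then have bounded variance, and nothing has to be optimized in terms
of $V$. The single inequality \eqref{eq:majorant} covers all $V$, and its average
is bounded by a geometric series.
\item We apply the Kuznetsov formula once, to a smoothing of the weight in
Watson's formula. This removes the short intervals, the comparison of $t_f$ with
$t_g$, and the passage between harmonic and natural averages.
\item We bound moments of prime sums by the moment generating function of the
Sato--Tate model, as in Chernoff's bound. This needs no combinatorics, and prime
squares can stay in the sum. Hence GRH is no longer used for $L(s,\sym^2u_j)$ or
its twists by $\sym^2f$ and $\sym^4f$ (and likewise for $g$), and the $u_j$
proportional to $f$ or $g$ are not exceptional.
\end{enumerate}

The Sato--Tate model is standard. More elaborate majorants by nonnegative
Dirichlet polynomials underlie the sharp moment bounds of Harper \cite{Harper}
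and of Radziwi{\l\l} and Soundararajan \cite{RS}. For Theorem \ref{thm:21}, a
standard commutator argument replaces the double spectral expansion of
\cite{HHL}. No result of \cite{HHL} is used below.

\medskip
\textbf{Structure of this paper.}
Section \ref{sec:21} records the triple product bounds and proves Theorem
\ref{thm:21}. Section \ref{sec:22} reduces Theorem \ref{thm:22} to Proposition
\ref{prop}, which is proved in Section \ref{sec:moment}. We write
$w_+=\max(w,0)$.

\section{Proof of Theorem \ref{thm:21}}\label{sec:21}

\subsection{Watson's formula}
This subsection serves both theorems. We use Parseval's identity
\begin{equation}\label{eq:parseval}
 \langle F,G\rangle=\frac3\pi\langle F,1\rangle\langle1,G\rangle
 +\sum_j\langle F,u_j\rangle\langle u_j,G\rangle
 +\frac1{2\pi}\int_0^\infty\langle F,E_t\rangle\langle E_t,G\rangle\dd t,
\end{equation}
and Weyl's law in the form $\#\{j:t\le t_j\le t+1\}\ll1+t$. For real $t$ put
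\[
 W_f(t)=\frac{\exp\big(-\frac\pi2(|t|-2t_f)_+\big)}
 {(1+|t|)^{1/2}\prod_\pm(1+|t\pm2t_f|)^{1/4}}.
\]

\begin{lemma}\label{lem:watson}
We have
\begin{equation}\label{eq:watson}
 \langle f^2,u_j\rangle\ll W_f(t_j)\,
 \frac{|L(1/2,u_j)L(1/2,\sym^2f\times u_j)|^{1/2}}
 {L(1,\sym^2f)\,L(1,\sym^2u_j)^{1/2}}.
\end{equation}
Moreover, for some absolute $\theta>0$, and under GLH for every fixed $\theta>0$,
\begin{equation}\label{eq:crude}
 \langle f^2,u_j\rangle\ll(t_f+t_j)^\theta W_f(t_j),\qquad
 \langle f^2,E_t\rangle\ll(t_f+|t|)^\theta W_f(t).
\end{equation}
\end{lemma}

\begin{proof}
For odd $u_j$ the inner product vanishes, so let $u_j$ be even. By Watson's
formula \cite[Theorem 3]{Watson} and Rankin--Selberg unfolding,
$|\langle f^2,u_j\rangle|^2$ and $|\langle f^2,E_t\rangle|^2$ are absolute
constant multiples of
\[
 \frac{\Lambda(\frac12,u_j)\Lambda(\frac12,\sym^2f\times u_j)}
 {\Lambda(1,\sym^2f)^2\Lambda(1,\sym^2u_j)}
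 \quad\text{and}\quad
 \frac{|\Lambda(\frac12+it)\Lambda(\frac12+it,\sym^2f)|^2}
 {\Lambda(1,\sym^2f)^2|\Lambda(1+2it)|^2}.
\]
Here $\Lambda$ denotes a completed $L$-function, and $\Lambda(s)$ is the
completion of $\zeta(s)$. In both quotients, with $t=t_j$ in the first, the gamma
factors give a constant times
\[
 \frac{|\Gamma(\frac14+\frac{it}2)|^4
 \prod_\pm|\Gamma(\frac14+\frac{it}2\pm it_f)|^2}
 {|\Gamma(\frac12+it_f)|^4\,|\Gamma(\frac12+it)|^2}\asymp W_f(t)^2,
\]
by Stirling's formula. This proves \eqref{eq:watson}. For \eqref{eq:crude}, bound
the numerators by convexity or by GLH. For the denominators use
$\zeta(1+2it)^{-1}\ll\log(2+|t|)$ and the bound
$L(1,\sym^2u_j)\gg_\varepsilon t_j^{-\varepsilon}$ of \cite{HL}, which also
applies to $f$.
\end{proof}

\subsection{The spectrum of $\psi g$}

\begin{lemma}\label{lem:local}
For every even $m\ge0$,
\[
 \sum_j(1+|t_j-t_g|)^{2m}|\langle\psi g,u_j\rangle|^2
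 +\int_0^\infty(1+|t-t_g|)^{2m}|\langle\psi g,E_t\rangle|^2\dd t\ll_{\psi,m}1.
\]
\end{lemma}

\begin{proof}
Let $D=\Delta-1/4-t_g^2$. Let $B_0$ be multiplication by $\psi$, and put
$B_{i+1}=\Delta B_i-B_i\Delta$. Then $B_m$ is a differential operator of order at
most $m$, with compactly supported coefficients independent of $g$. Since $Dg=0$,
we have $D^m(\psi g)=B_mg$. Interior elliptic regularity therefore gives
\[
 \|D^m(\psi g)\|_2\ll_{\psi,m}\|\Delta^{m/2}g\|_2+\|g\|_2\ll_m t_g^m.
\]
Now apply \eqref{eq:parseval} to the norms of $D^m(\psi g)$ and $\psi g$, and use
$|t^2-t_g^2|\ge t_g|t-t_g|$ for $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:21}]
Fix $B>0$, and for $t\ge0$ put
\[
 R(t)=t_f^{-1/4}(t_f+t)^\theta(1+|t-2t_f|)^{-1/4}(1+(t-2t_f)_+)^{-B}.
\]
By \eqref{eq:crude}, the spectral coefficients of $f^2$ at the parameter $t$ are
$\ll_B(1+t)^{-1/2}R(t)$. The three expressions raised to the powers $\theta$,
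$-1/4$, $-B$ in parentheses are at least $1$ and are $1$-Lipschitz in $t$. Hence
$R(t)\le R(t_g)(1+|t-t_g|)^{\theta+1/4+B}$. Expand $\langle\psi g,f^2\rangle$ by
\eqref{eq:parseval}, and apply Cauchy--Schwarz and Lemma \ref{lem:local} with
$m\ge\theta+B+2$. Since $\sum_j(1+t_j)^{-1}(1+|t_j-t_g|)^{-2}\ll1$ by Weyl's law,
and the corresponding integral is also bounded, we obtain
\[
 \int_\X\psi f^2g\dd\mu=\int_\X\psi g\dd\mu+O_{\psi,\theta,B}(R(t_g)).
\]
Moving powers of $\Delta$ onto $\psi$ shows that
$\int_\X\psi g\dd\mu\ll_{\psi,A}t_g^{-A}$. If $2t_f\le t_g-t_g^\varepsilon$, then
$R(t_g)\ll t_g^{\theta-\varepsilon B}$, and we take $B$ large. Otherwise
$t_g\ll t_f$, and under GLH we take $\theta=\varepsilon$. The last assertion
follows because $t_f(1+|2t_f-t_g|)\gg t_g$.
\end{proof}

\section{Proof of Theorem \ref{thm:22}}\label{sec:22}

From now on we assume GRH and GRC, that $\langle f,g\rangle=0$, and that
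$T=t_f+t_g$ is large. Put $H=W_fW_g$ and
\[
 \cL_j=|L(1/2,u_j)|\,|L(1/2,\sym^2f\times u_j)|^{1/2}\,
 |L(1/2,\sym^2g\times u_j)|^{1/2}.
\]
For $a\in\{1,1/3\}$ we have
$\int_{\mathbb R}W_f(t)^2(1+|t|)^a\dd t\ll t_f^{a-1}$. Indeed, the integrand is
even, it is $\ll t_f^{-1}(1+t)^{a-1}$ for $0\le t\le t_f$, and it is
$\ll t_f^{a-3/2}(1+|t-2t_f|)^{-1/2}e^{-\pi(t-2t_f)_+}$ for $t\ge t_f$. As
$t_ft_g\ge T$, Cauchy--Schwarz gives
\begin{equation}\label{eq:H}
 \int_{\mathbb R}H(t)(1+|t|)\dd t\ll1,\qquad
 \int_{\mathbb R}H(t)(1+|t|)^{1/3}\dd t\ll T^{-1/3}.
\end{equation}

Expand $\langle f^2,g^2\rangle$ by \eqref{eq:parseval}. The constant function
contributes $\vol(\X)$. Since GRH implies GLH, we may take $\theta=1/12$ in
\eqref{eq:crude}, and then \eqref{eq:H} shows that the Eisenstein series
contribute $O(T^{-1/6})$. For $t>2T$ we have $H(t)\le e^{-\pi t/2}$, so the cusp
forms with $t_j>2T$ contribute $O(e^{-T})$, by \eqref{eq:crude} and Weyl's law.
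Applying \eqref{eq:watson} to the remaining terms, we see that Theorem
\ref{thm:22} follows from the next estimate.

\begin{proposition}\label{prop}
For every $\varepsilon>0$,
\[
 \frac1{L(1,\sym^2f)L(1,\sym^2g)}
 \sum_{t_j\le2T}\frac{H(t_j)\,\cL_j}{L(1,\sym^2u_j)}
 \ll_\varepsilon(\log T)^{-1/4+\varepsilon}.
\]
\end{proposition}

\section{An upper bound for the mixed moment}\label{sec:moment}

\subsection{Averages of Hecke eigenvalues}
Define
\[
 h(t)=\int_{\mathbb R}H(w)e^{-(t-w)^2}\dd w,\qquad
 \omega_j=\frac{2\pi h(t_j)}{L(1,\sym^2u_j)}>0.
\]
The function $h$ is even and entire, and $|h(t+iy)|\le e^{y^2}h(t)$ for real
$t,y$. Since $\log H$ is Lipschitz with an absolute constant, $h\asymp H$ on
$\mathbb R$. In particular $h$ decays exponentially and satisfies \eqref{eq:H}.

\begin{lemma}\label{lem:kuz}
There is a number $\kappa$ with $0\le\kappa\ll1$ such that, for all $n\ge1$,
\[
 \sum_j\omega_j\lambda_j(n)=\kappa\,\delta_{n=1}+O\big((n/T)^{1/3}\big).
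\]
\end{lemma}

\begin{proof}
The Kuznetsov formula \cite[Theorem 16.3]{IK} says that the left side equals
\[
 \frac{\delta_{n=1}}\pi\int_{\mathbb R}h(t)\,t\tanh(\pi t)\dd t
 -\int_{\mathbb R}\frac{h(t)\sum_{ad=n}(a/d)^{it}}{|\zeta(1+2it)|^2}\dd t
 +\sum_{q\ge1}\frac{S(n,1;q)}q\,\mathcal J\Big(\frac{4\pi\sqrt n}q\Big),
\]
where $\mathcal J(x)=2i\int_{\mathbb R}J_{2it}(x)h(t)\,t\,(\cosh\pi t)^{-1}\dd t$.
The first term defines $\kappa$, which is bounded by \eqref{eq:H}. The second is
$\ll d(n)T^{-1/3}$, again by \eqref{eq:H}; here $d(n)\ll n^{1/3}$ is the divisor
function. In $\mathcal J$ we move the contour down by $1/3$, crossing no pole.
Poisson's integral
\[
 J_\nu(x)=\frac{(x/2)^\nu}{\sqrt\pi\,\Gamma(\nu+1/2)}
 \int_{-1}^1(1-w^2)^{\nu-1/2}\cos(xw)\dd w
\]
gives $J_{2/3+2it}(x)\ll x^{2/3}(1+|t|)^{-2/3}e^{\pi|t|}$ for $x>0$. Hence
$\mathcal J(x)\ll x^{2/3}T^{-1/3}$ by \eqref{eq:H}. By Weil's bound
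$|S(n,1;q)|\le d(q)q^{1/2}$, the third term is
$\ll(n/T)^{1/3}\sum_qd(q)q^{-7/6}\ll(n/T)^{1/3}$.
\end{proof}

\subsection{Bounds for $L$-values}
Let $\alpha_f,\beta_f$ be the Satake parameters of $f$ at a prime $p$, and
likewise for $g$ and $u_j$. Put
\[
 c(p^k)=\frac{(\alpha_f^k+\beta_f^k)^2+(\alpha_g^k+\beta_g^k)^2}2,\qquad
 S=\sum_{p\le T}\frac{c(p)^2}p,\qquad
 M=\sum_{p\le T}\frac{c(p^2)}{2p}.
\]
By GRC we have $0\le c(p^k)\le4$.

\begin{lemma}\label{lem:log}
For $1<x\le T$ there are numbers $0\le a_p\le c(p)$ and $0\le b_p\le2$,
independent of $j$, such that for all $t_j\le2T$,
\[
 \log\cL_j+M\le\sum_{p\le x}
 \Big(\frac{a_p\lambda_j(p)}{\sqrt p}+\frac{b_p\lambda_j(p^2)}p\Big)
 +O\Big(\frac{\log T}{\log x}\Big).
\]
The implied constant is absolute, and $\log0=-\infty$.
\end{lemma}

\begin{proof}
We use Soundararajan's inequality in Chandee's form
\cite[Theorem 2.1, with $\lambda=1$]{Chandee}. Let $L(s)$ be an entire
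$L$-function of bounded degree and analytic conductor $\mathfrak q$ which
satisfies GRH, and whose gamma shifts have nonnegative real part. Let $A(p^k)$ be
the sum of the $k$th powers of its Satake parameters at $p$, and let
$v(w)=e^{-w}(1-w)_+$. Then for $x\ge e^2$,
\[
 \log|L(1/2)|\le\operatorname{Re}\sum_{p^k\le x}\frac{A(p^k)}{kp^{k/2}}\,
 v\Big(\frac{k\log p}{\log x}\Big)+\frac{\log\mathfrak q}{\log x}+O(1).
\]
Apply this to the three $L$-functions in $\cL_j$, for which
$\mathfrak q\le T^{O(1)}$, and add with weights $1,\frac12,\frac12$. The
coefficients $A(p^k)$ combine to $c(p^k)(\alpha_j^k+\beta_j^k)$. By GRC the terms
with $k\ge3$ contribute $O(1)$. Since $\alpha_j^2+\beta_j^2=\lambda_j(p^2)-1$,
the terms with $k\le2$ give the sum in the lemma, with
\[
 a_p=c(p)\,v\Big(\frac{\log p}{\log x}\Big),\qquad
 b_p=\frac{c(p^2)}2\,v\Big(\frac{2\log p}{\log x}\Big),
\]
together with the constant $-\sum_{p\le T}b_p/p$. As $0\le1-v(w)\le2w$ for
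$w\ge0$, this constant is
\[
 -M+O\Big(\sum_{p\le T}\frac{\log p}{p\log x}\Big)
 =-M+O\Big(\frac{\log T}{\log x}\Big).
\]
This proves the lemma for $x\ge e^2$. The case $x=e^2$ gives
$\log\cL_j+M\le O(\log T)$, so for smaller $x$ we may take $a_p=b_p=0$.
\end{proof}

The orthogonality of $f$ and $g$ enters only through the next lemma.

\begin{lemma}\label{lem:primes}
Each of the quantities
\[
 S-\tfrac32\log\log T,\quad M-\log\log T,\quad
 \log L(1,\sym^2f),\quad\log L(1,\sym^2g)
\]
is $O(\log\log\log T)$.
\end{lemma}

\begin{proof}
The lifts $\sym^2f$ and $\sym^2g$ are self-dual and cuspidal \cite{GJ}. If they
were isomorphic, then $g$ would be a twist of $f$ by a character of order at most
two \cite[Theorem 4.1.2]{Ram}. At level one this character is unramified at every
prime, hence trivial, and multiplicity one would contradict
$\langle f,g\rangle=0$. Thus for $\Pi,\Pi'\in\{1,\sym^2f,\sym^2g\}$ the function
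$L(s,\Pi\times\Pi')$ has a pole of order $\delta_{\Pi=\Pi'}$ at $s=1$. Its
analytic conductor is at most $T^{O(1)}$, so the prime number theorem under GRH
and GRC \cite[Theorem 5.15]{IK} reads
\[
 \sum_{p\le x}\lambda_\Pi(p)\lambda_{\Pi'}(p)\log p
 =\delta_{\Pi=\Pi'}\,x+O\big(x^{1/2}\log^2(xT)\big).
\]
Use partial summation for $p>(\log T)^4$, and GRC for the smaller primes. For all
$x\ge T$ this gives
\[
 \sum_{p\le x}\frac{\lambda_\Pi(p)\lambda_{\Pi'}(p)}p
 =\delta_{\Pi=\Pi'}\log\log x+O(\log\log\log T).
\]
Taking $\Pi'=1$ and $x\to\infty$ bounds the two logarithms. Taking $x=T$
evaluates $S$ and $M$, because
\[
 c(p)=1+\frac{\lambda_{\sym^2f}(p)+\lambda_{\sym^2g}(p)}2,\qquad
 c(p^2)=\frac{(\lambda_{\sym^2f}(p)-1)^2+(\lambda_{\sym^2g}(p)-1)^2}2.
\]
Indeed, $c(p)^2$ has mean $1+\frac14+\frac14$ and $c(p^2)$ has mean $2$.
\end{proof}

\subsection{Moments of Dirichlet polynomials}

\begin{lemma}\label{lem:moments}
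Let $k\ge2$ be even and $1<y\le T^{1/(6k)}$. Let $a_p,b_p\in[-4,4]$, and put
$Y_j=\sum_{p\le y}\big(a_p\lambda_j(p)p^{-1/2}+b_p\lambda_j(p^2)p^{-1}\big)$.
Then for every $\sigma>0$,
\[
 \sum_j\omega_j\Big(\frac{Y_j}k\Big)^k\ll_\sigma
 (e\sigma)^{-k}\exp\Big(\frac{\sigma^2}2\sum_{p\le y}\frac{a_p^2}p\Big).
\]
The implied constant depends only on $\sigma$.
\end{lemma}

\begin{proof}
By the Hecke relations, $\lambda_j(m)Y_j$ is a combination of at most $5y$ terms
$\lambda_j(n)$ with $n\le my^2$ and with coefficients in $[-4,4]$. Hence
$Y_j^k=\sum_{n\le y^{2k}}r(n)\lambda_j(n)$, where $r(n)$ is independent of $j$
and $\sum_n|r(n)|\le(20y)^k$. Since $y^k(y^{2k}/T)^{1/3}\le1$, Lemma
\ref{lem:kuz} gives
\[
 \sum_j\omega_jY_j^k=\kappa\,r(1)+O(20^k).
\]

Let $\phi_p$ be independent random angles in $[0,\pi]$ with density
$\frac2\pi\sin^2\phi$. Let $\xi$ be the multiplicative function with
$\xi(p^a)=\sin((a+1)\phi_p)/\sin\phi_p$. It satisfies the Hecke relations, and
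$\E\,\xi(n)=\delta_{n=1}$. Therefore $r(1)=\E\,Y^k$, where $Y$ is defined like
$Y_j$ with $\xi$ in place of $\lambda_j$. The inequality $ew\le e^w$ implies
$(w/k)^k\le(e\sigma)^{-k}e^{\sigma w}$ for $w\ge0$. Taking $w=|Y|$ and $w=20$, we
get
\[
 \sum_j\omega_j(Y_j/k)^k\ll
 (e\sigma)^{-k}\big(\E\,e^{\sigma Y}+\E\,e^{-\sigma Y}+e^{20\sigma}\big).
\]
The summands of $Y$ are independent. The one at $p$ is $O(p^{-1/2})$, with mean
$0$ and variance $a_p^2/p+b_p^2/p^2$. Consequently
\[
 \E\,e^{\pm\sigma Y}
 =\prod_{p\le y}\Big(1+\frac{\sigma^2a_p^2}{2p}+O_\sigma(p^{-3/2})\Big)
 \ll_\sigma\exp\Big(\frac{\sigma^2}2\sum_{p\le y}\frac{a_p^2}p\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
Fix a large even integer $N$, and put $V_j=\log\cL_j+M$. For each integer
$n\ge1$ define $x_n$ and $y_n$ by
\[
 x_n^{2n}=y_n^{Nn}=T^{1/6}.
\]
Apply Lemma \ref{lem:log} with $x=x_n$. Let $P_{n,j}$ be the part of the sum with
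$p\le y_n$, and $Q_{n,j}$ the part with $y_n<p\le x_n$. Then, with an absolute
constant $C>0$,
\[
 V_j\le P_{n,j}+Q_{n,j}+Cn\qquad(n\ge1,\ t_j\le2T).
\]

Put $K=N+2+C$. If $V_j\ge K$, take $n=\lfloor V_j/K\rfloor$. Then
$P_{n,j}+Q_{n,j}\ge(N+2)n$, so $P_{n,j}\ge Nn$ or $Q_{n,j}\ge2n$. Also
$e^{V_j}\le e^Ke^{Kn}$. Since even powers are nonnegative, it follows that for
\emph{every} $t_j\le2T$,
\begin{equation}\label{eq:majorant}
 e^{V_j}\le e^K+e^K\sum_{n\ge1}e^{Kn}
 \bigg(\Big(\frac{P_{n,j}}{Nn}\Big)^{Nn}+\Big(\frac{Q_{n,j}}{2n}\Big)^{2n}\bigg).
\end{equation}

Multiply by $\omega_j$ and sum, extending the right side to all $j$ by
positivity. By Lemma \ref{lem:kuz} we have $\sum_j\omega_j\ll1$. Define
$\sigma_1,\sigma_2>0$, which depend only on $N$, by
\[
 (e\sigma_1)^N=(e\sigma_2)^2=e^{K+1}.
\]
We apply Lemma \ref{lem:moments} to $P_{n,j}$ with
$(k,y,\sigma)=(Nn,y_n,\sigma_1)$, and to $Q_{n,j}$ with
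$(k,y,\sigma)=(2n,x_n,\sigma_2)$. The sum $\sum a_p^2/p$ is at most $S$ in the
first case. In the second it is
\[
 \ll\sum_{y_n<p\le x_n}\frac1p
 \le\frac1{\log y_n}\sum_{p\le x_n}\frac{\log p}p
 \ll\frac{\log x_n}{\log y_n}=\frac N2.
\]
Hence
\[
 e^M\sum_{t_j\le2T}\omega_j\cL_j
 \ll_N1+\sum_{n\ge1}e^{-n}\big(e^{\sigma_1^2S/2}+1\big)\ll e^{\sigma_1^2S/2}.
\]
By Lemma \ref{lem:primes} and $h\asymp H$, the left side of Proposition
\ref{prop} is therefore
\[
 \ll_N(\log T)^{\frac34\sigma_1^2-1}(\log\log T)^{O(1)}.
\]
Finally, $\sigma_1=e^{(C+3)/N}$ tends to $1$ as $N\to\infty$. Taking $N$ large in
terms of $\varepsilon$ proves Proposition \ref{prop}, and with it Theorem
\ref{thm:22}.\qed

\end{document}
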